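# The minuscule arithmetic fundamental lemma by factoring a polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Zhu proved the minuscule case of the arithmetic fundamental lemma, for all odd $p$, using a character formula for fine Deligne–Lusztig varieties. We show that the relevant intersection is the scheme of factorizations $f=(T-\lambda)AA^*$ of a single polynomial, and we solve this equation directly. The computation uses no cohomology or representation theory. It also determines the local rings, which were previously known only for large $p$. In an independent section we give a short proof of the character formula itself.

## 1. Introduction

### The theorem

Let $p$ be odd and let $F/\mathbb Q_p$ be a finite extension with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $E/F$ be the unramified quadratic extension, and put $k=\overline{\mathbb F}_q$. For $n\ge2$, let $\mathcal N_n$ be the unitary Rapoport–Zink space of signature $(1,n-1)$. It is formally smooth of relative dimension $n-1$ over $\mathcal O_{\breve E}$. Let $\Delta\subset\mathcal N_{n-1}\times\mathcal N_n$ be the graph of the natural embedding $\delta:\mathcal N_{n-1}\to\mathcal N_n$.

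The special quasi-homomorphisms form a non-split Hermitian space $C_n=C_{n-1}\oplus Eu$, with $(u,u)=1$. Its unitary group acts on $\mathcal N_n$. For $g\in \mathrm U(C_n)(F)$ put
$$\mathcal I(g)=\Delta\cap(\mathrm{id}\times g)\Delta\cong\delta(\mathcal N_{n-1})\cap\mathcal N_n^g,\qquad 
\operatorname{Int}(g)=\chi\big(\mathcal O_\Delta\otimes^{\mathbb L}\mathcal O_{(\mathrm{id}\times g)\Delta}\big).$$
Call $g$ *minuscule* if $L=\sum_{i=0}^{n-1}\mathcal O_E\,g^iu$ has rank $n$ and $\pi L^\vee\subset L\subset L^\vee$. Then $V=L^\vee/L$ is a Hermitian space of odd dimension over $\mathbb F_{q^2}$. If $gL=L$, let $f\in\mathbb F_{q^2}[T]$ be the characteristic polynomial of $g$ on $V$.

For a monic polynomial $A=\sum_{i=0}^e a_iT^i$ over any $\mathbb F_q$-algebra, with $a_0$ a unit, put
$$A^*=\sum_{i=0}^e(a_i/a_0)^q\,T^{e-i}.$$
The operation $*$ is multiplicative, and $(T-x)^*=T-x^{-q}$. Since $g$ is unitary, $f=f^*$.

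Write $m_Q$ for the multiplicity in $f$ of a monic irreducible polynomial $Q$. Call $f$ *admissible* if exactly one irreducible $Q_0$ satisfies $Q_0=Q_0^*$ and has $m_{Q_0}$ odd. In that case put
$$c=\frac{m_{Q_0}+1}{2},\qquad N=\deg Q_0\prod_{\{Q,Q^*\},\ Q\ne Q^*}(1+m_Q).$$

**Theorem A.** *Let $g$ be minuscule.*

1. *If $gL=L$ and $f$ is admissible, then $\mathcal I(g)$ is a disjoint union of $N$ copies of $\operatorname{Spec}k[t]/(t^c)$, and $\operatorname{Int}(g)=cN$. Otherwise $\mathcal I(g)$ is empty and $\operatorname{Int}(g)=0$.*
2. *The arithmetic fundamental lemma holds for $g$. That is, for $\gamma\in S_n(F)$ matching $g$, with the normalizations of* [RTZ, §1],
$$\omega(\gamma)\,\partial\mathrm{Orb}(\gamma,\mathbf 1_{S_n(\mathcal O_F)})=-\operatorname{Int}(g)\log q .$$

### Previous results

Rapoport, Terstiege and Zhang [RTZ] counted the points of $\mathcal I(g)$. Using displays, they proved Theorem A for $F=\mathbb Q_p$ and $p>(n+1)/2$. Li and Zhu [LZ17] identified $\mathcal I(g)$ with a fixed point scheme on a projective variety. They gave a simpler proof for $F=\mathbb Q_p$ and $p>c$, and raised the problem of removing the bound on $p$.

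He, Li and Zhu [HLZ, Theorems 1.2.1 and 1.2.4] proved the formula for $\operatorname{Int}(g)$, and hence part 2, for all $F$. Their proof uses the Lefschetz trace formula, the theory of fine Deligne–Lusztig varieties, the Deligne–Lusztig character formula, and an analysis of Coxeter tori. As they note, it does not determine the local rings.

The arithmetic fundamental lemma has since been proved for all regular semisimple $g$: by W. Zhang [WZ] for $F=\mathbb Q_p$ and $p\ge n$, by Mihatsch and Zhang [MZ] for $q\ge n$, and by Z. Zhang [ZZ] for all odd $p$. These proofs are global and rest on the modularity of generating series on Shimura varieties.

### What is new

We keep the reduction to a fixed point scheme from [LZ17], which is also the starting point of [HLZ]. We replace everything after it by the elementary computation in §2. The key step is to solve $f=(T-\lambda)AA^*$ for $A$ as a rational function, and then to ask when that function has no poles. To my knowledge, the resulting description of the local rings is new when $q\le c$.

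Sections 2 and 3 prove Theorem A. The remaining two sections are not needed for it. Section 4 applies the same computation to the GSpin analogue. Section 5 proves the general character formula [HLZ, Theorem 1.4.1], replacing the theory of $G$-stable pieces by a short argument with roots. No result of [HLZ] is used anywhere.

## 2. The fixed point scheme

Let $V$ be a Hermitian space of dimension $2d+1$ over $\mathbb F_{q^2}$. For a $k$-algebra $R$, extend the form to $V_R=V\otimes_{\mathbb F_{q^2}}R$ by $(x\otimes a,y\otimes b)=ab^q(x,y)$. Let $\mathcal V$ be the projective $k$-scheme with
$$\mathcal V(R)=\{U\subset V_R\text{ a direct summand of rank }d+1:\ U^\perp\subset U\},$$
where $U^\perp=\{x:(x,U)=0\}$.

**Proposition 1.** *Let $g$ be a unitary operator on $V$ that has a cyclic vector, and let $f$ be its characteristic polynomial. If $f$ is admissible, then $\mathcal V^g$ is a disjoint union of $N$ copies of $\operatorname{Spec}k[t]/(t^c)$. Otherwise $\mathcal V^g$ is empty.*

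The multiplicity $c$ comes from the following lemma.

**Lemma 2.** *Let $(R,\mathfrak m)$ be an Artinian local $k$-algebra, let $t,\epsilon_1,\dots,\epsilon_s\in\mathfrak m$, and let $c\ge1$. Suppose $A_0\in k[T]$ vanishes to order exactly $c-1$ at $x_0\in k$, and to order at least $c-1$ at $x_1,\dots,x_s\in k$. The points $x_0,\dots,x_s$ need not be distinct. In $R\otimes_kk(T)$ put*
$$z_j=\frac{t}{T-x_j},\qquad \alpha=(1-z_0)^{-1}\prod_{j=1}^s(1-\epsilon_jz_j)^{\pm1},$$
*with any choice of signs. Then $A_0\alpha\in R[T]$ if and only if $t^c=0$.*

*Proof.* Expand $\alpha$ in monomials in the nilpotent elements $z_j$. The powers of $z_0$ have coefficient $1$, and all other monomials have coefficient in $\mathfrak m$. Each monomial of degree less than $c$ becomes a polynomial when multiplied by $A_0$. If $t^c=0$, the remaining monomials vanish, so $A_0\alpha\in R[T]$.

Conversely, suppose $A_0\alpha\in R[T]$, and work modulo $\mathfrak mt^c$. The only term of degree at least $c$ that survives is $z_0^c$. So $t^c\otimes A_0/(T-x_0)^c$ lies in $(R/\mathfrak mt^c)\otimes_k k[T]$. Since $A_0/(T-x_0)^c\notin k[T]$, this forces $t^c\in\mathfrak mt^c$. Hence $t^c=0$. ∎

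*Proof of Proposition 1.*

**Step 1: the equation.** Let $R$ be a local $k$-algebra. Identify $V_R$ with $R[T]/(f)$, so that $g$ acts as $T$. Each monic divisor $A$ of $f$ gives a $g$-stable summand $U_A=(A)/(f)$ of corank $\deg A$. We have $U_{A'}\subset U_A$ if and only if $A\mid A'$.

Every $g$-stable summand $U$ has this form. Indeed, let $A$ be the characteristic polynomial of $g$ on $V_R/U$. Cayley–Hamilton gives a surjection $R[T]/(A)\to V_R/U$ between free modules of equal rank, which is therefore an isomorphism.

Since $g$ is unitary, $(x,A(g)y)=(\sum a_i^qg^{-i}x,\,y)$. Therefore $U_A^\perp=\ker A^*(g)=U_{f/A^*}$. So $U_A^\perp\subset U_A$ means $AA^*\mid f$. Comparing degrees, we find that $\mathcal V^g(R)$ is the set of pairs $(A,\lambda)$, with $A$ monic of degree $d$ and $A(0),\lambda\in R^\times$, such that
$$f=(T-\lambda)\,A\,A^*. \tag{1}$$

**Step 2: the points.** The map $\tau x=x^{-q}$ permutes the roots of $f$, and their multiplicity $m(x)$ is constant on each orbit. Irreducible factors of $f$ correspond to orbits of $\tau^2$. So $\tau$-orbits of odd length correspond to factors $Q=Q^*$, and those of even length correspond to pairs $\{Q,Q^*\}$ with $Q\neq Q^*$.

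Take $R=k$, and let $a(x)$ be the multiplicity of $x$ as a root of $A$. Equation (1) says
$$a(x)+a(\tau^{-1}x)=\begin{cases}m(x)-1,&x=\lambda,\\ m(x),&x\ne\lambda.\end{cases}$$
Consider an orbit of length $r$ and multiplicity $m$.

- Suppose it does not contain $\lambda$. Then $a$ alternates between two values $b$ and $m-b$. If $r$ is even, there are $m+1$ solutions. If $r$ is odd, there is one solution for $m$ even and none for $m$ odd.
- Suppose it contains $\lambda$. Then the sequence $a(\lambda),a(\tau\lambda),\dots,a(\tau^{r-1}\lambda)$ is $b,m-b,b,\dots$, and its first and last terms sum to $m-1$. This happens exactly when $r$ and $m$ are odd and $b=(m-1)/2$.

Thus solutions exist only if $f$ is admissible. In that case $\lambda$ can be any root of $Q_0$, and there are $N$ solutions. For each of them,
$$a(\lambda)=c-1,\qquad a(\tau^j\lambda)\ge c-1\quad\text{for all }j. \tag{2}$$

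**Step 3: the local rings.** Fix a solution $(A_0,\lambda_0)$ over $k$. We determine its lifts to an Artinian local $k$-algebra $(R,\mathfrak m)$ with residue field $k$.

Let $\Gamma\subset(R\otimes_k k(T))^\times$ be the group of fractions $P/P'$, where $P,P'\in R[T]$ are monic, have unit constant terms, and agree modulo $\mathfrak m$. If $P\equiv P'\pmod{\mathfrak m^j}$, then $P^*\equiv P'^*\pmod{\mathfrak m^{qj}}$. Hence $*$ is a *nilpotent* endomorphism of $\Gamma$.

Choose $t\in\mathfrak m$, and put $\lambda=\lambda_0+t$ and $\ell=(T-\lambda)/(T-\lambda_0)\in\Gamma$. In terms of $\alpha=A/A_0$, equation (1) reads $\alpha\alpha^*=\ell^{-1}$. By nilpotence this has exactly one solution in $\Gamma$, namely the finite product
$$\alpha=\ell^{-1}\cdot\ell^*\cdot(\ell^{**})^{-1}\cdot\ell^{***}\cdots .$$
So there is at most one lift with the given $t$, and there is one exactly when $A_0\alpha$ is a polynomial. (It is then automatically monic and reduces to $A_0$.)

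Applying $*$ to $\ell$ exactly $j$ times gives
$$1-\frac{\tau^j\lambda-\tau^j\lambda_0}{T-\tau^j\lambda_0}.$$
The numerator equals $t$ for $j=0$, and lies in $t^{q^j}R\subset t\mathfrak m$ for $j\ge1$. By (2), Lemma 2 applies with $x_j=\tau^j\lambda_0$.

The lifts therefore correspond, functorially in $R$, to the elements $t\in\mathfrak m$ with $t^c=0$. Hence the local ring at $(A_0,\lambda_0)$ is $k[t]/(t^c)$. ∎

## 3. Proof of Theorem A

### Standard inputs

For a subset $\Sigma\subset C_n$, let $\mathcal Z(\Sigma)\subset\mathcal N_n$ be the Kudla–Rapoport cycle, the locus where all elements of $\Sigma$ lift to homomorphisms. It depends only on the $\mathcal O_E$-span of $\Sigma$, and $g\mathcal Z(\Sigma)=\mathcal Z(g\Sigma)$. We use three facts, all of which also underlie [HLZ].

**(I1)** $\delta(\mathcal N_{n-1})=\mathcal Z(u)$. See [KR, §5].

**(I2)** If $\pi L^\vee\subset L\subset L^\vee$, then $\mathcal Z(L)$ is isomorphic to the smooth $d$-dimensional variety $\mathcal V$ attached to $V=L^\vee/L$, equivariantly for the stabilizer of $L$. The description of the underlying reduced scheme is [VW, §4]. The reducedness of $\mathcal Z(L)$ is due to [RTZ]; see also [LZ17, Theorem B].

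For these two facts over a general $F$, see [Cho] and [LiZh, §2], as well as the remark ending this section.

**(I3)** Let $g$ be any regular semisimple element, and let $\theta$ be the conjugate-linear involution of $C_n$ with $\theta(g^iu)=g^{-i}u$. Unfolding the orbital integral gives [RTZ, Corollary 7.3]
$$\omega(\gamma)\,\partial\mathrm{Orb}(\gamma,\mathbf 1_{S_n(\mathcal O_F)})=\log q\sum_\Lambda(-1)^{\operatorname{length}(\Lambda/L)}\operatorname{length}(\Lambda/L).$$
Here $\Lambda$ runs over the $\mathcal O_E$-lattices with $L\subset\Lambda\subset L^\vee$ and $g\Lambda=\theta\Lambda=\Lambda$.

### The proof

If $g$ stabilizes some lattice in $C_n$ or in $C_n\otimes_E\breve E$, its characteristic polynomial is integral with unit constant term, and so $gL=L$. A point of $\mathcal N_n^g(k)$ gives such a lattice through its Dieudonné module. Hence, if $gL\ne L$, both $\mathcal I(g)$ and the sum in (I3) are empty, and the theorem holds.

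Assume now that $gL=L$. Multiplication by $\pi$ embeds $V$ in the cyclic $\mathbb F_{q^2}[T]$-module $L/\pi L$. So $V$ is also cyclic.

*Part 1.* A $g$-fixed point of $\mathcal Z(u)$, with values in any scheme, lies in every $\mathcal Z(g^iu)$. By (I1) and (I2),
$$\mathcal I(g)\cong\mathcal Z(u)\cap\mathcal N_n^g=\mathcal Z(L)^g\cong\mathcal V^g .$$
Proposition 1 now describes $\mathcal I(g)$. In particular, it is Artinian.

The cycles $\Delta$ and $(\mathrm{id}\times g)\Delta$ are regular of dimension $n-1$, inside a regular formal scheme of dimension $2n-2$. Their local equations therefore together form a regular sequence. So the higher Tor terms vanish, and $\operatorname{Int}(g)$ is the length of $\mathcal I(g)$.

*Part 2* (compare [RTZ, §8]). We have $\theta g=g^{-1}\theta$ and $(\theta x,\theta y)=(y,x)$. Thus $\theta$ preserves $L$ and $L^\vee$. The $g$-stable subspaces of $V$ are the spaces $\ker D(g)$, of dimension $\deg D$, for monic $D\mid f$. The involution $\theta$ carries $\ker D(g)$ to $\ker D^*(g)$. So the sum in (I3) equals $Z'(1)$, where
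$$Z(X)=\sum_{D\mid f,\ D=D^*}(-X)^{\deg D}=\prod_{\text{orbits}}\ \sum_{j=0}^{m}(-X)^{rj}.$$
The product runs over the $\tau$-orbits of roots of $f$, with $r$ the length and $m$ the multiplicity.

At $X=1$, a factor equals $m+1$ if $r$ is even, and equals $1$ if $r$ is odd and $m$ is even. If $r$ and $m$ are both odd, the factor vanishes and has derivative $-r(m+1)/2$. At least one orbit is of this last kind, because $\deg f$ is odd. Hence $Z'(1)=-cN$ if $f$ is admissible, and $Z'(1)=0$ otherwise. In both cases $Z'(1)=-\operatorname{Int}(g)$. ∎

**Remark (reducedness for general $F$).** The proof in [LZ17] is written for $\mathbb Q_p$, so we recall it in a form valid for every $F$.

Let $x\in\mathcal Z(L)(k)$, and let $(\mathcal O,\mathfrak n)$ be the complete local ring of $\mathcal N_n$ at $x$. Let $M$ be the degree zero part of the relative Dieudonné module at $x$, and let $M'\subset M$ be the preimage of the Hodge filtration. With $\breve L=L\otimes_{\mathcal O_E}\mathcal O_{\breve E}$, we have $\breve L\subset M'\subset M\subset\breve L^\vee$, with colengths $d,1,d$.

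By Grothendieck–Messing theory for formal $\mathcal O_F$-modules [ACZ], the Hodge filtration over $\mathcal O/\mathfrak n^2$ is the kernel of a linear form $\phi=(1,t_1,\dots,t_{n-1})$ in a suitable basis of $M$, where $\pi,t_1,\dots,t_{n-1}$ is a basis of $\mathfrak n/\mathfrak n^2$. Moreover, $\mathcal Z(L)$ is cut out there by $\phi(L)$. The form $\phi$ identifies $M'/\pi M'$ with $\mathfrak n/\mathfrak n^2$, and $\pi M'\subset\breve L$. So the cotangent space of $\mathcal Z(L)$ at $x$ is $M'/\breve L$, of dimension $d$. Since $\mathcal Z(L)$ contains the smooth $d$-dimensional variety $\mathcal V$, the two coincide.

## 4. The GSpin analogue

Let $V$ now be a non-split quadratic space of dimension $2d$ over $\mathbb F_q$. Let $S$ classify pairs $(U',U)$ of summands of $V_R$, where $U$ is Lagrangian, $U'$ has rank $d-1$, and $U'$ lies in both $U$ and its Frobenius twist.

Li and Zhu [LZ18, §§2.8, 5.1] identify the minuscule intersection $p^{\mathbb Z}\backslash(\delta(\mathrm{RZ}^\flat)\cap\mathrm{RZ}^g)$ on a GSpin Rapoport–Zink space with $S^g$, whenever $\mathrm{RZ}^g\neq\emptyset$. There $q=p$ and $V=L^\vee/L$, which is cyclic as in §3. So the next result gives [HLZ, Theorem 5.2.4], together with the local rings.

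**Proposition 3.** *Let $g\in\mathrm O(V)$ have a cyclic vector. Then the conclusion of Proposition 1 holds for $S^g$, with $f$ now factored over $\mathbb F_q$.*

*Proof.* Put $A^\vee=T^{\deg A}A(1/T)/A(0)$, and let $A^\sigma$ be obtained by raising the coefficients of $A$ to the $q$-th power. As in Step 1, a fixed pair $(U',U)$ over a local ring amounts to its characteristic polynomials $D$ and $A$, subject to
$$AA^\vee=f,\qquad A=(T-\mu)D,\qquad A^\sigma=(T-\lambda)D .$$
Since $V$ has no rational Lagrangian, $\lambda-\mu$ is a unit. From $f=f^\sigma$ we get $\lambda+\lambda^{-1}=\mu+\mu^{-1}$. Hence $\mu=\lambda^{-1}$, and
$$A/A^\sigma=(T-\lambda^{-1})/(T-\lambda). \tag{3}$$

Over $k$, equation (3) says that $\lambda$ and $\lambda^{-1}$ lie in one Frobenius orbit. Along this orbit the multiplicity $a$ of $A$ drops by one at $\lambda$ and rises by one at the opposite point $\lambda^{-1}$. On every other orbit $a$ is constant.

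Now impose $a(x)+a(x^{-1})=m(x)$. The orbit of $\lambda$ must have odd multiplicity, and every other orbit stable under inversion must have even multiplicity. On these orbits $a$ is then determined. Each pair of orbits exchanged by inversion gives $m+1$ choices.

Thus $f$ must be admissible. In that case $\deg Q_0$ is even, because $\deg f$ is even, so every root of $Q_0$ differs from its inverse and can serve as $\lambda$. There are therefore $N$ points. At each of them, $D$ vanishes to order exactly $c-1$ at $\lambda$, and to order at least $c-1$ at every root of $Q_0$.

Finally, lift a point $(D_0,A_0,\lambda_0)$, with $t$, $\ell$ and $\Gamma$ as in Step 3. Since $\sigma$ is nilpotent on $\Gamma$, equation (3) has the unique solution $A/A_0=\prod_{j\ge0}(\ell^\vee/\ell)^{\sigma^j}$. This automatically satisfies $AA^\vee=f$. The only remaining condition is that
$$D=D_0\,\ell^{-1}\prod_{j\ge1}(\ell^\vee/\ell)^{\sigma^j}$$
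be a polynomial. By Lemma 2 this means $t^c=0$. ∎

## 5. The character formula

This section is independent of the others and has its own notation.

Let $G$ be a connected reductive group over $k$, defined over $\mathbb F_q$, with Frobenius $\sigma$. Fix a $\sigma$-stable Borel subgroup $B$, with Weyl group $W$, simple reflections $\mathbb S$, and positive roots $\Phi^+$.

Fix a *$\sigma$-unbranched datum*. This consists of a subset $J\subset\mathbb S$ whose complement lies in one $\sigma$-orbit, and a path $r_1,\dots,r_a$ in the Dynkin diagram that meets each $\sigma$-orbit exactly once and has $r_a\notin J$. For $1\le i\le a+1$ put $w_i=r_ar_{a-1}\cdots r_i$, so that $w_{a+1}=1$.

Let $\rho:G/B\to G/P_J$ be the projection. The classical and fine Deligne–Lusztig varieties are
$$X_w=\{hB:\ h^{-1}\sigma(h)\in BwB\},\qquad X_{J,w_i}=\rho(X_{w_i}).$$

Let $I_i$ be the union of the orbits of $r_i,\dots,r_a$. Let $K_i\subset J$ be the union of the orbits of $r_1,\dots,r_{i-2}$. No edge joins $I_i$ to $K_i$. Indeed, suppose an edge joined the orbits of $r_l$ and $r_j$, with $j\ge l+2$. Then every vertex in the orbits of $r_l,\dots,r_j$ would have at least two neighbours in those orbits, which is impossible in a finite forest.

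Hence, for $P_i=P_{I_i\cup K_i}$, the variety $P_i/B$ is a product of flag varieties $\mathcal B_{I_i}\times\mathcal B_{K_i}$. Let $\mathrm{pr}_i:P_i\to G_i$ be any reductive quotient over $\mathbb F_q$ whose flag variety is the first factor. Let $T_i\subset G_i$ be a $\sigma$-stable maximal torus of type $w_i$. Let $\Gamma_i$ represent the elements of $T_i^\sigma$ up to $G_i^\sigma$-conjugacy.

For $g\in G^\sigma$, let $\mathcal M_i^g$ be the set of cosets $hP_i^\sigma\in G^\sigma/P_i^\sigma$ fixed by $g$. Let $\mathcal M_i^{g,\gamma}$ be the subset where the semisimple part of $\mathrm{pr}_i(h^{-1}gh)$ lies in the conjugacy class ${}^{G_i^\sigma}\gamma$. Traces on cohomology are alternating sums.

**Theorem B** ([HLZ, Theorem 1.4.1]). *If $g\in G^\sigma$ is regular, then*
$$\operatorname{tr}\big(g\mid H^*(\overline{X_{J,w_1}})\big)=\sum_i\operatorname{tr}\big(g\mid H_c^*(X_{J,w_i})\big)=\sum_i\sum_{\gamma\in\Gamma_i}|\mathcal M_i^{g,\gamma}|\,\frac{|Z_{G_i}(\gamma)^\sigma|}{|Z^\circ_{G_i}(\gamma)^\sigma|}\,\big|T_i\cap{}^{G_i^\sigma}\gamma\big| .$$

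*Proof.* Let $X^{I_i}_{w_i}\subset\mathcal B_{I_i}=P_i/P_{K_i}$ be the Deligne–Lusztig variety of $G_i$ attached to $w_i$, and put
$$Y_i=G^\sigma\times^{P_i^\sigma}X^{I_i}_{w_i}\subset G/P_{K_i}.$$
We first show that $\bigsqcup_iY_i$ maps bijectively onto $\overline{X_{J,w_1}}$.

**Surjectivity.** For $u\in W_{K_i}$, Lang's theorem gives
$$X_{w_iu}=G^\sigma\times^{P_i^\sigma}\big(X^{I_i}_{w_i}\times X^{K_i}_u\big),$$
with $X_u^{K_i}$ non-empty. The image of this variety in $G/P_{K_i}$ is $Y_i$, whatever $u$ is. Hence $\rho(X_{w_iu})=X_{J,w_i}$, and this is the image of $Y_i$.

Every subword of $w_j$ has the form $w_iu$ with $i\ge j$ and $u\in W_{K_i}$, as one sees by looking at the first omitted letter. Since $\rho$ is proper and $\overline{X_w}=\bigcup_{v\le w}X_v$, we obtain
$$\overline{X_{J,w_j}}=\bigcup_{i\ge j}X_{J,w_i}. \tag{4}$$

**Injectivity.** Let $hB\in X_{w_i}$ and $h'B\in X_{w_j}$ have the same image under $\rho$, with $i\le j$. Then $h'^{-1}h\in BxB$ for some $x\in W_J$. We must show that $i=j$ and $x\in W_{K_i}$.

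The element $w=w_i$ has a unique reduced word, which is empty or begins with $r_a\notin J$. So $w$ is minimal in $W_Jw$. The element
$$h'^{-1}\sigma(h)=(h'^{-1}h)\cdot h^{-1}\sigma(h)=h'^{-1}\sigma(h')\cdot\sigma(h'^{-1}h)$$
therefore lies both in $BxwB$ and in $Bw_jB\sigma(x)B$. Hence $xw=w_jy$ for some $y\le\sigma(x)$. The inequality $\ell(x)+\ell(w_i)\le\ell(w_j)+\ell(y)$ then forces $i=j$ and $y=\sigma(x)$. So $xw=w\sigma(x)$, and lengths add on both sides.

Write $N(v)=\Phi^+\cap v(-\Phi^+)$, and let $\sigma$ act on roots through the diagram automorphism. Then
$$N(x)\subset N(xw)=N(w)\sqcup w\sigma N(x).$$
The set $N(x)$ lies in $\Phi_J$, while $N(w)$ is disjoint from $\Phi_J$. Comparing cardinalities gives $N(x)=w\sigma N(x)$. Thus the sum $\beta$ of the roots in $N(x)$ satisfies $w\sigma\beta=\beta$.

Let $\alpha_l$ be the simple root of $r_l$. The vector $\beta-\sigma\beta=w(\sigma\beta)-\sigma\beta$ is a combination of $\alpha_i,\dots,\alpha_a$, which lie in distinct $\sigma$-orbits. Its coefficients sum to zero on each orbit, so it vanishes. Thus $\beta=\sigma\beta=w\beta$. Since $w$ is a product of reflections in linearly independent roots, each of these reflections fixes $\beta$:
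$$\langle\beta,\alpha_l^\vee\rangle=0\qquad(i\le l\le a).$$

All coefficients of $\beta$ are non-negative. So if its coefficient at such an $\alpha_l$ vanishes, then so do its coefficients at all neighbours of $\alpha_l$. The coefficient at $\alpha_a$ vanishes because $r_a\notin J$. Descending the path, we find that the coefficient at $\alpha_l$ vanishes for every $l\ge i-1$. As $\beta=\sigma\beta$, it is supported on $K_i$. Hence $N(x)\subset\Phi_{K_i}$, which means $x\in W_{K_i}$.

**The trace.** By (4) and injectivity, the $X_{J,w_i}$ partition $\overline{X_{J,w_1}}$ into locally closed subsets, and each map $Y_i\to X_{J,w_i}$ is bijective. Lefschetz numbers are additive and are preserved by bijective equivariant morphisms [Ca, §7.1]. This gives the first equality of the theorem, and also
$$\operatorname{tr}\big(g\mid H^*_c(X_{J,w_i})\big)=\sum_{hP_i^\sigma\in\mathcal M_i^g}\operatorname{tr}\big(\mathrm{pr}_i(h^{-1}gh)\mid H_c^*(X^{I_i}_{w_i})\big). \tag{5}$$

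The remaining evaluation is classical, and is the one used in [HLZ]. An element is regular if and only if it has finitely many fixed points on the flag variety [St, Theorem 1.1]. The fixed set of $h^{-1}gh$ on $P_i/B=\mathcal B_{I_i}\times\mathcal B_{K_i}$ is thus finite and non-empty, so $\mathrm{pr}_i(h^{-1}gh)$ is regular in $G_i$. If $sv$ is its Jordan decomposition, then $v$ is regular unipotent in $Z^\circ_{G_i}(s)$.

By [DL, Theorem 4.2], the corresponding term of (5) is
$$\frac1{|Z^\circ_{G_i}(s)^\sigma|}\sum_{z\in G_i^\sigma,\ z^{-1}sz\in T_i}Q^{Z^\circ_{G_i}(s)}_{zT_iz^{-1}}(v),$$
where $Q$ denotes the Green function. Green functions equal $1$ on regular unipotent elements [DL, Theorem 9.16]. The sum has $|Z_{G_i}(s)^\sigma|\cdot|T_i\cap{}^{G_i^\sigma}s|$ terms. Grouping the terms of (5) by the conjugacy class of $s$ gives the second equality. ∎
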